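\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\sign}{\operatorname{sign}}

\title{Sequence Memory at the Entropy Limit\\ in Noisy Nonlinear Recurrent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recurrent network can remember an input sequence much longer than its number of nodes if the sequence has low-dimensional structure. The known guarantees of this kind concern linear networks, and they lose their force when every node receives noise at every time step. Under such noise, the best short-term memory (STM) that we know of for a network of $M$ saturating nodes is of order $M/\log M$ steps. We determine the order of the STM capacity of sigmoidal networks at any fixed noise level, for arbitrary classes of multidimensional binary inputs. There is an explicit critical synaptic gain. Below it, every network forgets in $O(\log M)$ steps. Above it, one untrained network stores any class of $2^H$ sequences with $O(H)$ nodes, plus a poly-logarithmic number of nodes per input line. The leading term is optimal. For threshold nodes the capacity tends to exactly one bit per node as the gain grows. In particular, $K$ spikes in $N$ time steps need only $O(K\log(N/K))$ nodes, up to the additive term, whereas every linear network with bounded activity needs $\Omega(KN)$. Memory far beyond the network size therefore survives noise, and it does so only in nonlinear networks.
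\end{abstract}

\section{Introduction}
\label{sec:intro}

A recurrent neural network (RNN) can use a past input only if some trace of it remains in the current state. The short-term memory (STM) capacity measures how much of the input history that state determines. It is a basic resource in reservoir computing and in models of working memory \citep{jaeger2002,maass2002,white2004}. The standard model has $M$ nodes with state $\bm x[n]$, driven by $L$ input streams $\bm s[n]$:
\begin{equation}
\bm x[n]=f\big(\bm W\bm x[n-1]+\bm Z\bm s[n]+\bm b+\bm\epsilon[n]\big).
\label{eq:net}
\end{equation}
Here $\bm W$ is the recurrent connectivity, $\bm Z$ holds the input weights, $\bm b$ is a bias, $f$ acts on each coordinate, and $\bm\epsilon[n]$ is noise.

For unstructured inputs, a linear network remembers at most about $M$ values. \citet{ganguli2010} and \citet{charles2014} showed that sparse inputs can be remembered for much longer. \citet{charles2016} extended this to multiple streams that are jointly sparse or of low rank. These results suggest a general principle: the size of a network should be set by the information content of its input history, and hardly at all by the length of that history.

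The principle has been established only for linear $f$ and for particular kinds of structure. \citet{charles2016} name nonlinear nodes and further signal classes as directions for future work. Noise is a more serious obstacle. The recovery bounds are proportional to the noise accumulated over the whole sequence, so they say little about long sequences when the noise per step is fixed. In that setting, and with saturating nodes, we know of no construction that achieves even a memory proportional to $M$.

In this paper we prove the principle for noisy nonlinear networks and for every kind of structure in binary inputs. We fix the nonlinearity, the noise level, and a bound on the total synaptic weight onto each node. If this bound exceeds an explicit critical value, a single untrained network stores any input class with a number of nodes proportional to the entropy of the class, up to a poly-logarithmic cost per input line. The network does not depend on the class, and only the decoder uses the structure. The constant of proportionality tends to one at high gain, which is optimal for threshold nodes. We also prove that the result fails below the critical gain, for linear networks, and for orthogonal networks with the usual nonlinearities. The networks that succeed are structured: they correct their own errors while computing a random hash of the input.

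\section{Background and Related Work}

\subsection{Short-Term Memory in the Presence of Noise}

\citet{jaeger2002} bounded the memory for independent inputs and linear readouts by $M$, and \citet{white2004} studied how orthogonal linear networks approach this bound. General bounds for nonlinear networks appear in \citet{dambre2012} and \citet{gonon2020}. In these works nonlinearity is mostly a cost. Indeed, the analysis of \citet{wallace2013} finds only logarithmic memory in densely and randomly connected nonlinear networks.

The closest results to ours impose both noise and a limited dynamic range. \citet{ganguli2008} showed that networks operating in their linear range then have a memory lifetime of order at most $\sqrt M$. \citet{toyoizumi2012} used saturation to remove noise along a feed-forward chain and reached order $M/\log M$. The logarithm is the number of nodes spent on repeating each stored value. Attractor networks can have exponentially many robust fixed points \citep{chaudhuri2019} or superpolynomially many robust cycles \citep{kumar2026}. Those results count persistent states. They do not provide a way to write an arriving sequence into the network.

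\subsection{Reliable Storage and Hashing}

We use several classical ideas. \citet{vonneumann1956} made unreliable gates reliable by replication, at a logarithmic cost per gate. \citet{taylor1968} and \citet{kuznetsov1973} stored static data at constant cost per bit with the parity-check codes of \citet{gallager1963}. Expander graphs give a simple analysis of such codes and memories \citep{sipser1996,chilappagari2007}. General coded computation is possible if one accepts a slowdown \citep{gacs1986,spielman1996}. \citet{hadjicostis2005} protect linear finite-state machines at constant cost each, by coding across many machines that run in parallel. A sequence memory differs from these settings. It is a single machine, and it cannot slow down, because a new input arrives at every step.

For compression we use the fingerprints of \citet{rabin1981}. A sequence is viewed as a polynomial over $\F_2$ and is reduced modulo random irreducible polynomials. That random linear maps compress sources without knowledge of their statistics is also classical \citep{csiszar1982}.

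\subsection{STM Capacity for Structured Inputs}

For linear networks, the following result is the starting point of this paper. Here $\mu_S(\bm\Psi)$ measures the coherence between the basis $\bm\Psi$ and sinusoids in time.

\begin{theorem}[\citealp{charles2016}, Theorem 2]
\label{thm:cyr}
Let $f$ be the identity. Let $\bm W$ be orthogonal, with eigenvalues in independent, uniformly distributed conjugate pairs, and let $\bm Z$ have independent $\mathcal N(0,1/M)$ entries. Assume that $N$ is large, $NL\ge M$, $N\ge K$ and $N^{-\log^4N}\le\eta\le1/e$. If
\[
M\ge C K\delta^{-2}\mu_S^2(\bm\Psi)\log^5(NL)\log(1/\eta),
\]
then with probability at least $1-\eta$ the map from $N$ consecutive inputs to the final state has restricted isometry constant at most $\delta$ on inputs that are $2K$-sparse in $\bm\Psi$.
\end{theorem}

The same paper treats inputs of rank $R$ with $M$ of order $R(N+\mu_L^2L)\log^3(NL)$, where $\mu_L$ is another coherence. In both cases the recovery error is proportional to the norm of the accumulated noise. With independent noise of variance $\sigma^2$, that norm is about $\sigma\sqrt{MN}$. Restricted isometry bounds with fewer logarithms have since been found for Fourier sampling \citep{burstein2026}, but they do not affect this term. We show below that no choice of linear network avoids it.

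\section{STM for Noisy Nonlinear Networks}
\label{sec:stm}

Throughout, the entries of $\bm\epsilon[n]$ are independent $\mathcal N(0,\sigma^2)$ variables, and $\sigma>0$ is fixed. The inputs are binary, $\bm s[n]\in\{-1,1\}^L$. We call $+1$ a spike and $-1$ silence. A stream with $q$ levels is supplied on $\lceil\log_2q\rceil$ lines.

A \emph{sigmoid} is an odd nondecreasing function that is concave on $[0,\infty)$ and tends to $1$ at infinity. Examples are $\tanh$, the clipped identity, and the threshold function $\sign$. A network consists of $\bm W,\bm Z,\bm b$ and an initial state $\bm x[0]\in[-1,1]^M$. Arbitrarily large weights would make the noise irrelevant, so we bound the \emph{gain}
\[
\max_i\Big(\sum_j|W_{ij}|+\sum_l|Z_{il}|+|b_i|\Big)\le g .
\]
The bound $g$ does not grow with the network. Each threshold node therefore errs with a fixed positive probability at every step. Define the mean response and the \emph{critical gain} by
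\[
F(u)=\E f(u+\epsilon),\quad \epsilon\sim\mathcal N(0,\sigma^2),\qquad g_c=1/F'(0).
\]
For threshold nodes, $g_c=\sigma\sqrt{\pi/2}$.

An input class is any set $\cS\subseteq\{-1,1\}^{L\times N}$. A network \emph{stores $\cS$ with error $\eta$} if some decoder, given only the state $\bm x[N]$, returns the entire input with probability at least $1-\eta$, for each input in $\cS$. The decoder knows the network and the class, and it may be randomized. For a random network, the probability includes the draw of the network. We write $\cS_K$ for the class of inputs with at most $K$ spikes.

\subsection{Limits on Memory}

We begin with what cannot be done.

\begin{theorem}
\label{thm:limits}
Consider the network \eqref{eq:net}.
\begin{enumerate}
\item[(a)] Let $L=1$, $1\le K\le N$, and let $f$ be the identity. Suppose that $\|\E\bm x[N]\|_2^2\le M$ for every input in $\cS_K$. If the network stores $\cS_K$ with error $1/4$, then $M\ge\sigma^2KN/4$.
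\item[(b)] Let $L=1$, let $f$ be $1$-Lipschitz, and let $\|\bm W\|_2\le1$ and $\|\bm Z\|_2^2\le g^2M$. If the network stores $\cS_1$ with error $1/4$, then $M\ge\sigma^2N/(4g^2)$.
\end{enumerate}
In the remaining parts, $f$ is a sigmoid and the gain is at most $g$.
\begin{enumerate}
\item[(c)] If two inputs agree in their last $k\ge1$ steps, the total variation distance between the two laws of $\bm x[N]$ is at most $(Mg/\sigma)(g/g_c)^{k-1}$.
\item[(d)] If the network stores a class of size $2^H$ with error $\eta$, then
\[
(1-\eta)H\le1+\frac M2\log_2\big(1+g^2/\sigma^2\big).
\]
For threshold nodes, also $H\le M+\log_2\frac1{1-\eta}$.
\item[(e)] If the network stores $\cS_1$ with error $1/4$, then $M\ge\sigma^2L/(4g^2)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:limits}. By averaging, the bounds also hold for random networks with at most $M$ nodes. Part (a) allows any connectivity, including non-normal amplification. For $K=N$ it gives the $\sqrt M$ law of \citet{ganguli2008}. Part (b) covers orthogonal networks with $f=\tanh$. Thus neither family can hold even one spike for more than $O(M)$ steps. By part (c), every network with $g<g_c$ forgets in $O(\log M)$ steps.

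\subsection{Arbitrary Structured Inputs}

Our main result says that, above the critical gain, parts (d) and (e) are essentially the only obstructions.

\begin{theorem}
\label{thm:main}
Let $f$ be a sigmoid, $\sigma>0$ and $g>g_c$. There are constants $\kappa$ and $C$, depending only on $(f,\sigma,g)$, and an absolute constant $c$, such that the following holds. For all $N,L\ge1$, $0\le H\le NL$ and $0<\eta<1/2$, there is a random network of gain at most $g$ with
\begin{equation}
M\le\kappa H+CL\log^c(NL/\eta)
\label{eq:main}
\end{equation}
nodes that stores, with error $\eta$, every class $\cS\subseteq\{-1,1\}^{L\times N}$ of size at most $2^H$. For each $\varepsilon>0$ one may take $\kappa=1+\varepsilon$ once $g$ is large enough in terms of $(f,\sigma,\varepsilon)$.

If $H$ is replaced by $2H$ in \eqref{eq:main}, then for each such class, with probability at least $1-\eta$, the drawn network itself stores the class with error $\eta$.
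\end{theorem}

The proof is in Appendix~\ref{app:main}. By Theorem~\ref{thm:limits}(d), the first term of \eqref{eq:main} has the optimal order for every class. For threshold nodes its constant is optimal in the limit of high gain. The second term is lower order when $H\gg L\log^c(NL/\eta)$. By Theorem~\ref{thm:limits}(e), it cannot in general be reduced by more than its logarithmic factor.

The network keeps the residues of the input polynomial modulo $E$ random polynomials, where $E$ is poly-logarithmic. The residues circulate around a long loop in coded form, and the loop corrects errors as they move. This costs a constant number of nodes per bit. Arithmetic is done at one point of the loop, by a processor made reliable through replication. The processor spends poly-logarithmically many nodes per bit, but it accepts only a $1/E$ fraction of the stored bits at each step. Its size is therefore negligible. Each residue absorbs the last $E$ inputs whenever it passes, so the network keeps pace with its input. The random polynomials have as many bits as the residues. To reach $\kappa=1+\varepsilon$, we hold them in the wiring and regenerate them when needed.

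\subsection{Sparse and Low-Rank Inputs}

Particular signal models now reduce to counting. In the next statement, $\Gamma$ denotes a term $C'L\log^c(NL/\eta)$, where $C'$ depends only on $f,\sigma,g$ and the fixed number $q\ge2$ of levels.

\begin{corollary}
\label{cor:classes}
In the setting of Theorem~\ref{thm:main}, let $1\le K\le NL$. The following numbers of nodes suffice.
\begin{enumerate}
\item[(i)] For inputs with at most $K$ spikes, $\kappa K\log_2(eNL/K)+\Gamma$. With $\kappa K\log_2(2NL)+\Gamma$ nodes, the network can be deterministic and the decoder can run in polynomial time.
\item[(ii)] For $q$-level quantizations of signals that are $K$-sparse in an arbitrary basis $\bm\Psi$ of $\mathbb R^{NL}$, $2\kappa K\log_2(eqNL/K)+\Gamma$.
\item[(iii)] For $L\times N$ inputs of rank at most $R$ with entries in a fixed set of $q$ real values, $\kappa(N+L)(1+R\log_2q)+\Gamma$.
\end{enumerate}
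\end{corollary}

No coherence appears. In particular, signals that are sparse in a Fourier basis are stored as efficiently as any others. The leading terms in (i) and (iii) have the optimal order for $K\le NL/2$ and $1\le R\le\min(N,L)$, since these classes contain at least $(NL/K)^K$ and $q^{R\max(N,L)}$ elements. Comparing (i) with Theorem~\ref{thm:limits}(a) shows that nonlinearity reduces the dependence on the sequence length from linear to poly-logarithmic.

\subsection{Ongoing Input Streams}

So far, as in Theorem~\ref{thm:cyr}, the network starts from a known state and receives a finite sequence. A working memory must also discard old inputs. Cut an infinite stream into consecutive blocks of length $N$.

\begin{theorem}
\label{thm:stream}
Let $f,\sigma,g,\kappa,c,L,H,\eta$ be as in Theorem~\ref{thm:main}, and let $C=C(f,\sigma,g)$ be large enough. Let $J\ge1$, $T\ge JN$ and $N\ge C\log^c(TL/\eta)$. There is a random network of gain at most $g$ with
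\[
M\le(J+2)\big(\kappa H+CL\log^c(TL/\eta)\big)
\]
nodes and the following property. Fix a class $\cS$ of size at most $2^H$, a stream, and a time $n\le T$. Suppose that the block containing $n$ and the $J$ preceding blocks (or all of them, if there are fewer) belong to $\cS$. Then a decoder recovers these blocks, up to time $n$, from $\bm x[n]$ with probability at least $1-\eta$.
\end{theorem}

Nothing is assumed about the older inputs. For stationary sources we obtain the memory lifetime with its constant.

\begin{corollary}
\label{cor:rate}
Fix $f,\sigma,L$ and $0<\varepsilon<1$. Let the input be stationary and ergodic, with entropy rate $\bar H>0$ bits per step. For a sufficiently large fixed gain, there are random networks with at most $M$ nodes that recover the last $(1-\varepsilon)M/\bar H$ inputs with probability tending to one as $M\to\infty$. This holds at any given time up to $\exp(M^{1/(2c)})$, and the networks depend on the source only through $\bar H$. With $M$ threshold nodes of any gain, the probability of recovering the last $(1+\varepsilon)M/\bar H$ inputs tends to zero.
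\end{corollary}

For fair random bits the lifetime is $(1-\varepsilon)M$, which removes the logarithm from the bound of \citet{toyoizumi2012}, although with a nonlinear decoder. For independent spikes at a small rate $\rho$, it is about $M/(\rho\log_2(1/\rho))$. At any gain above $g_c$, the same proof gives the lifetime $(1-\varepsilon)M/(\kappa\bar H)$.

\section{Conclusions}

At a fixed noise level, the STM of sigmoidal networks changes abruptly at the gain $g_c$. Below it, memory is logarithmic in the network size. Above it, the best networks hold a number of bits proportional to their size, however those bits are spread over time and across streams. Linear networks with bounded activity cannot do this. Saturation, often viewed as the enemy of memory, is what allows memory to follow the information content of the input.

These are capacity theorems, and several questions remain. Our networks are untrained but highly structured, and we make no claim about Gaussian or learned connectivity. The inputs are discrete. For a general class the decoder is an exhaustive search. The constants and the exponent $c$ are large, and we have not simulated the construction. We do not determine the best $\kappa$ at a given finite gain, or the behavior at $g=g_c$. Finally, our networks start from a prescribed state and are guaranteed for a very long but finite time. It would be valuable to obtain the same capacity from every initial state.

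\appendix
\section{Appendix}

We first record a property of $F$. The measure $df$ is a mixture of a point mass at zero and uniform measures on symmetric intervals. Convolving any of these with a centered Gaussian density gives an even function that is strictly decreasing on $[0,\infty)$. Hence $F$ is odd, increasing, strictly concave on $[0,\infty)$, and Lipschitz with constant $F'(0)=1/g_c$. We write $\bm u[n]=\bm W\bm x[n-1]+\bm Z\bm s[n]+\bm b$ for the drive at time $n$.

\subsection{Proof of the Limits on Memory}
\label{app:limits}

If two inputs are each recovered with probability at least $3/4$, their state distributions are at total variation distance at least $1/2$. By Pinsker's inequality, their Kullback--Leibler divergence is then at least $1/2$.

\emph{Part (a).} A spike at time $N-k$ shifts $\bm x[N]$ by $\bm v_k=2\bm W^k\bm Z$. For any $K$ lags and any signs, $\sum\pm\bm v_k$ is the difference of the mean responses to two inputs in $\cS_K$. Its squared norm is therefore at most $4M$. Averaging over the signs and then over the set of lags gives
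\[
\sum_{k=0}^{N-1}\|\bm v_k\|_2^2\le4MN/K .
\]
Now $\bm v_{N-1}=\sum_{n=1}^N\bm W^{N-n}\bm v_{n-1}/N$. So a spike at time $1$ has the same effect on $\bm x[N]$ as shifting each $\bm\epsilon[n]$ by $\bm v_{n-1}/N$. By data processing, the divergence between this input and silence is at most
\[
\frac1{2\sigma^2N^2}\sum_k\|\bm v_k\|_2^2\le\frac{2M}{\sigma^2KN}.
\]
This must be at least $1/2$.

\emph{Part (b).} We use the shifted coupling of \citet{feldman2018}. Let $\bm x$ be driven by a spike at time $1$ and by noise $\bm\epsilon$. Let $\bm x'$ be driven by silence and by noise $\bm\epsilon+\bm\delta$, where
\[
\bm\delta[n]=\frac{\bm u[n]-\bm u'[n]}{N-n+1}.
\]
Then $\|\bm x[n]-\bm x'[n]\|_2\le(N-n)\|\bm\delta[n]\|_2$. It follows that $\|\bm\delta[n+1]\|_2\le\|\bm\delta[n]\|_2\le2\|\bm Z\|_2/N$ and $\bm x[N]=\bm x'[N]$. Each $\bm\delta[n]$ is determined by the earlier noise. By the chain rule, the divergence of the law of $\bm\epsilon+\bm\delta$ from that of $\bm\epsilon$ is at most $2\|\bm Z\|_2^2/(\sigma^2N)$. Data processing gives $1/2\le2g^2M/(\sigma^2N)$.

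\emph{Part (c).} This is a contraction argument in the manner of \citet{dobrushin1970}. Drive both copies with the same noise. Since $f$ is monotone,
\[
\E\big[\,|x_i[n]-x_i'[n]|\ \big|\ \text{past}\big]=|F(u_i[n])-F(u_i'[n])|\le|u_i[n]-u_i'[n]|/g_c .
\]
So $\max_i\E|x_i[n]-x_i'[n]|$ is multiplied by at most $g/g_c$ at every step where the inputs agree. Consequently $\E|u_i[N]-u_i'[N]|\le2g(g/g_c)^{k-1}$. Two Gaussians of variance $\sigma^2$ whose means differ by $y$ are within total variation distance $|y|/(\sigma\sqrt{2\pi})$. Sum over the $M$ coordinates in the last step.

\emph{Part (d).} Take the input uniform on the class. It affects $\bm x[N]$ only through $\bm u[N]+\bm\epsilon[N]$, and $|u_i[N]|\le g$. The Gaussian channel bound and Fano's inequality give the first claim \citep{cover2006}. Threshold nodes have at most $2^M$ states almost surely, so the average success probability is at most $2^{M-H}$.

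\emph{Part (e).} Compare silence with a single spike on line $l$ at time $N$. The divergence is at most $2\sum_iZ_{il}^2/\sigma^2$. Hence $\sum_iZ_{il}^2\ge\sigma^2/4$ for every $l$, while $\sum_{i,l}Z_{il}^2\le g^2M$. \qed

\subsection{Proof of the Storage Theorems}
\label{app:main}

We build a Boolean circuit that tolerates faults and then realize it with noisy nodes. This subsection states those two steps and deduces the theorems. The steps are proved in Appendices~\ref{app:circuit} and~\ref{app:nodes}.

\subsubsection{Circuits and Noisy Runs}

A \emph{circuit} is a finite set of \emph{cells} with values in $\{-1,1\}$, updated together at integer \emph{ticks}. Each cell takes the majority of an odd number, at most $25$, of \emph{arguments}. Up to sign, an argument is a cell at the previous tick, an input line at the current tick, or a constant. We call the resulting values \emph{ideal}. Each cell is labeled either \emph{ordinary} or \emph{protected}. We identify $+1$ and $-1$ with $1$ and $0$ in $\F_2$.

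Copy, AND and OR are single cells, and negation is free. A Boolean circuit of fan-in two, size $A$ (counting its inputs) and depth $B$ can thus be converted, by inserting copies, into $O(AB)$ cells arranged in $O(B)$ layers. Each layer reads only the preceding one, so the layered circuit accepts a new input at every tick.

A \emph{noisy run} with parameters $(p,\ell)$ is a random marking of some (cell, tick) pairs as \emph{faulty} and some as \emph{correct}, subject to three rules.
\begin{enumerate}
\item[(R1)] Inputs and constants are always correct. At ticks $t\le0$, all cells are correct and none is faulty.
\item[(R2)] A cell that is not faulty is correct if more than half of its arguments are correct and have the same ideal value as the cell.
\item[(R3)] Any $k$ given pairs with ordinary cells are all faulty with probability at most $p^k$. A given pair with a protected cell is faulty with probability at most $e^{-\ell}$.
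\end{enumerate}
In particular, a cell that is not faulty is correct whenever all its arguments are. Nothing is assumed about an incorrect cell. In the network it may carry an intermediate analog value.

View the input at tick $t$ as a polynomial $s_t\in\F_2[X]$ of degree less than the number of lines, with $s_t=0$ for $t\le0$.

\begin{proposition}
\label{prop:circuit}
There is an absolute integer $a$ such that, for every $0<\varepsilon\le1$, there are $p>0$ and integers $d,\ell_0$ with the following property. Let $\ell\ge\ell_0$ be a multiple of $d$, let $E=\ell^a$, and let $1\le w,L\le2^\ell$. Let $(P_t)$ be an $E$-periodic sequence of monic polynomials of degree $w$ over $\F_2$. Let $\theta_t\in\F_2$ be computed from $t\bmod2^\ell$ by a Boolean circuit of size at most $\ell^3$. Put $h_t=0$ for $t\le0$, and
\begin{equation}
h_t=\big(\theta_tX^{LE}h_{t-E}+U_t\big)\bmod P_t,\qquad U_t=\sum_{i=0}^{E-1}X^{Li}s_{t-i}.
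\label{eq:hash}
\end{equation}
Then there is a circuit with $L$ input lines and initial values independent of the input such that:
\begin{enumerate}
\item[(i)] it has at most $(1+\varepsilon)(w+\ell)E$ ordinary cells and at most $wE/\ell^2+LE^3$ protected cells;
\item[(ii)] for some fixed $1\le\Delta\le E$, it has $w$ output cells whose ideal value at tick $t+\Delta$ is $h_t$;
\item[(iii)] in every noisy run with parameters $(p,\ell)$, the output cells are correct at all ticks up to $T$, except with probability at most $(T+E)e^{-\ell}$ times the number of cells.
\end{enumerate}
\end{proposition}

\begin{lemma}
\label{lem:nodes}
Let $f$ be a sigmoid, $\sigma>0$, $g>g_c$ and $p>0$. There are integers $\Lambda,r\ge1$ such that the following holds for all $\ell,L\ge1$. Every circuit with $\Lambda L$ input lines is realized by a network \eqref{eq:net} with $L$ inputs and gain at most $g$, using at most $r$ nodes per ordinary cell and $r\ell$ nodes per protected cell, in this sense:
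\begin{enumerate}
\item[(i)] consecutive groups of $\Lambda$ input vectors reach the circuit at consecutive ticks, with $\bm s[n]$ arriving at tick $t(n)=\lceil n/\Lambda\rceil+\iota$ for a fixed $\iota\in\{0,1\}$, and earlier ticks are silent;
\item[(ii)] the trajectory defines a noisy run with parameters $(p,\ell)$;
\item[(iii)] if a cell is correct at tick $t\ge0$, its ideal value is the sign of the average of a designated set of nodes at time $\Lambda t$.
\end{enumerate}
If $g$ is large enough in terms of $(f,\sigma,p)$, one may take $\Lambda=r=1$.
\end{lemma}

\subsubsection{Finite Sequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\varepsilon\le1$. Take $p,d,\ell_0$ from Proposition~\ref{prop:circuit}, and then $\Lambda,r$ from Lemma~\ref{lem:nodes}. Put $L'=\Lambda L$. Let $\ell$ be the least multiple of $d$ above $C_0\log(NL/\eta)$, where $C_0$ is large in terms of the preceding constants. Set
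\[
w=\lceil H/E\rceil+2\ell+1,\qquad\theta_t\equiv1 .
\]
Choose $P_1,\dots,P_E$ independently and uniformly among the irreducible polynomials of degree $w$. Apply the proposition with $L'$ lines, and realize the circuit by the lemma. Since $\ell\ge1/\varepsilon$,
\begin{align}
M&\le r(1+\varepsilon)(w+\ell)E+r\ell\big(wE/\ell^2+L'E^3\big)\notag\\
&\le r(1+2\varepsilon)\,wE+O(L\ell^{3a+1}).
\label{eq:size}
\end{align}
As $wE\le H+O(\ell E)$, this is \eqref{eq:main} with $\kappa=r(1+2\varepsilon)$ and $c=3a+1$. At high gain $r=1$, and $\varepsilon$ is arbitrary.

Given $\bm x[N]$, the decoder simulates the network further, with silent input and fresh noise. The real trajectory followed by the simulated one has exactly the law of the network driven by the input followed by silence. The decoder reads the output cells to obtain
\[
h_t,\qquad t(N)\le t<t(N)+E .
\]
There are $O(NL\ell^{O(1)})$ cells, and at most $N+3E$ ticks are involved. By Proposition~\ref{prop:circuit}(iii), all readings are right except with probability $O(N^2L\ell^{O(1)}e^{-\ell})\le\eta/2$. This holds for every choice of the $P_t$.

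The decoder returns a member of $\cS$ that is consistent with the readings. Iterating \eqref{eq:hash} gives
\begin{equation}
h_t=S_t\bmod P_t,\qquad S_t=\sum_{i\le t}X^{L'(t-i)}s_i .
\label{eq:residue}
\end{equation}
For two distinct inputs and each $t$ in the range above, the two polynomials $S_t$ differ by a nonzero polynomial of degree less than $2^\ell$. It has at most $2^\ell/w$ irreducible factors of degree $w$. The number of irreducible polynomials of degree $w$ is at least $(2^w-2^{w/2+1})/w\ge2^w/(2w)$. The $E$ readings use independent moduli, so the two inputs give the same readings with probability at most
\begin{equation}
\big(2^{\ell+1-w}\big)^E\le2^{-H-E\ell}.
\label{eq:collision}
\end{equation}
A union bound over the other members of $\cS$ adds at most $2^{-E\ell}\le\eta/2$ to the error.

For the last assertion, use $2H$ in the definition of $w$ and take a union bound over all pairs. With probability at least $1-\eta$, the readings then separate all members of $\cS$.
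\end{proof}

\subsubsection{Ongoing Streams}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
Choose the parameters as above, with $T$ in place of $N$ in the definition of $\ell$, and $H+L'E$ in place of $H$ in the definition of $w$. The hypothesis on $N$ ensures $N\ge\Lambda E$.

Number the blocks from $0$, and let $t_k=t(kN+1)$ be the tick at which block $k$ starts to arrive. Use $J+2$ circuits with the same input. In circuit $j$, set $\theta_t=0$ exactly when $t_k\le t<t_k+E$ for some $k\equiv j\pmod{J+2}$. For $1\le t<2^\ell$, this condition is decided by a bounded number of arithmetic operations on $O(\ell)$-bit integers. It thus needs at most $\ell^3$ gates. The bound on $M$ follows from \eqref{eq:size}.

Let $n$ lie in block $k_0$. The decoder continues the network with silence and reads $h_t$, for $t(n)\le t<t(n)+E$, from every circuit. As before, all readings are right except with probability $\eta/2$.

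Consider a block $k\ge0$ with $k_0-J\le k\le k_0$, and the circuit $k\bmod(J+2)$. Its next reset after block $k$ begins no earlier than $t_{k_0+2}\ge t(n)+E$, so that reset does not affect the readings. Let $t'$ be the tick in $[t_k,t_k+E)$ congruent to $t$ modulo $E$. Then
\[
h_t=\sum_{i=t'-E+1}^{t}X^{L'(t-i)}s_i\ \bmod P_t .
\]
Since $t_k-E<t'-E+1\le t_k$, this sum contains block $k$ and all later inputs up to time $n$. It also contains some of a fixed set of at most $L'E$ earlier bits.

Decode the blocks in the order $k_0,k_0-1,\dots$. When block $k$ is reached, the later inputs are known. There remain at most $2^{H+L'E}$ candidates for block $k$ up to time $n$ together with the earlier bits. If a candidate is wrong on block $k$, its sum differs from the true sum for every $t$. By \eqref{eq:collision}, with $H+L'E$ in place of $H$, some such candidate matches the readings with probability at most $2^{-E\ell}$. Finally, $(J+1)2^{-E\ell}\le\eta/2$.
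\end{proof}

\subsection{Construction of the Fault-Tolerant Circuit}
\label{app:circuit}

\begin{proof}[Proof of Proposition~\ref{prop:circuit}]
It suffices to obtain $1+5\varepsilon$ in (i). We choose the constants $d$, $D_2$, $\gamma$, $p$ and $\ell_0$ in that order.

\emph{The code.} Choose $d>25$ with $(1-25/d)^{-1}\le1+\varepsilon$. Lemma~\ref{lem:code} below provides a constant $\alpha>0$ and $25$ partitions of $\{1,\dots,\ell\}$ into sets of size $d$, called checks. The words with even parity on every check form a linear code of dimension at least $(1-25/d)\ell$. Fix a systematic linear encoder into this code. Define $\Enc$ on $w$-bit words by padding with zeros, cutting into pieces of length $(1-25/d)\ell$, and encoding each piece. Its output consists of \emph{code blocks} of length $\ell$, with total length
\[
w'\le(1+\varepsilon)w+\ell .
\]
The polynomial $P_t$ is represented by its $w$ lower coefficients.

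\emph{Correction stages.} A correction stage acts on each code block separately. For each position $i$ and each of its $25$ checks, it computes the parity of the other $d-1$ positions in the check. It outputs the majority of these $25$ parities, using one cell. We give every output position its own cells. The stage is layered, with $D_1$ layers and at most $C_1$ cells per position, where $D_1$ and $C_1$ depend only on $d$.

Suppose that the ideal input is a codeword. Then all $25$ ideal parities equal the ideal bit, so the ideal output is the same codeword. Let $B$ be the set of incorrect input positions in a code block. By (R2), output $i$ is correct unless one of its own cells is faulty, or at least $13$ of its checks meet $B\setminus\{i\}$. Lemma~\ref{lem:code} bounds the number of positions of the second kind by $|B|/2$ when $|B|\le\alpha\ell$.

A \emph{segment} is a correction stage followed by at most $D_2$ further layers. In those layers each cell copies its predecessor in the same position, or takes the OR of that predecessor with a protected cell. Suppose that these protected cells are correct. If a code block enters a segment with $|B|\le\alpha\ell$ and meets $m$ faults during its passage, it leaves with at most
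\begin{equation}
|B|/2+m
\label{eq:segment}
\end{equation}
incorrect positions.

The circuit has four parts.

\emph{1. Register and clock.} A shift register of $LE$ protected cells holds $U_t$ at tick $t$. For the clock, take a layered circuit that adds $E$ modulo $2^\ell$, pad it to exactly $E$ layers, and feed its output to its input. Suitably initialized, it displays $t$ plus any desired offset, modulo $2^\ell$, at tick $t$. A layered version of the given circuit for $\theta$ then supplies $\theta_t$ at tick $t$. The clock uses $O(E\ell+\ell^6)$ protected cells.

\emph{2. Processor.} This is a layered circuit of protected cells. It reads the values $U_t$, $\theta_t$, $\Enc(h_{t-E})$ and $\Enc(P_t)$ present at tick $t$. It passes the last two through $\lceil\log_2\ell\rceil$ correction stages, evaluates \eqref{eq:hash}, and encodes the result. Its last layer holds $\Enc(h_t)$ at tick $t+\Delta$. The systematic positions of this layer are the output cells.

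We use the following standard fact. Over $\F_2$, the product of two polynomials of degree at most $m$ has Boolean circuits of size $m\log^{O(1)}m$ and depth $\log^{O(1)}m$ \citep{cantor1991}. The same holds for the remainder on division by a monic polynomial, since Newton iteration reduces it to $O(\log m)$ products \citep[Section 9.1]{gathen2013}. Here $m=w+LE$, so $\log m\le3\ell$ for large $\ell$. Encoding takes $O(\ell^2)$ gates per code block.

Hence there is an absolute constant $a_0$ such that, for $\ell\ge\ell_0$, the processor has at most $(w+LE)\ell^{a_0}$ cells and $\Delta\le\ell^{a_0}$ layers. These bounds allow for fewer than $D_1+D_2$ extra copy layers, which we add so that $D_1+D_2$ divides $E-\Delta$. Fix an integer $a\ge\max(a_0+2,7)$.

\emph{3. Store.} The output of the processor enters a chain of segments made of ordinary cells, each with exactly $D_2$ copy layers. The chain has $E-\Delta$ layers in all. It therefore presents $\Enc(h_t)$ to the processor at tick $t+E$, as required. Taking $D_2\ge C_1/\varepsilon$, its size is at most
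\[
w'E\,\frac{C_1+D_2}{D_1+D_2}\le(1+\varepsilon)w'E .
\]

\emph{4. Key line.} It remains to supply $\Enc(P_t)$ with few cells. We use the table-sharing idea of \citet{arlazarov1970}. Divide the residues modulo $E$ into $\lceil E/\gamma\rceil$ groups of size at most $\gamma$. Build a chain with one segment of ordinary cells for each group. Each segment is a correction stage followed by one OR layer. The first segment reads the constant zero word.

Follow the word that will reach the end of this chain at tick $t$. At the segment whose group contains $t\bmod E$, we OR it with $\Enc(P_t)$. At every other segment we OR it with zero. Its ideal value is thus a codeword at the entrance to every segment, and it equals $\Enc(P_t)$ at the end.

The signal required by a given OR cell is $E$-periodic. It vanishes outside a set of at most $\gamma$ phases that depends only on the segment. Each segment therefore needs at most $2^\gamma$ different signals, however large $w'$ is. Any $E$-periodic signal is produced by a cycle of $E$ protected copy cells. We include all these cycles, at most $2^\gamma E^2$ cells, and wire each OR cell to the one it needs. For a large constant $\gamma$ and $\ell\ge\ell_0$, the chain has at most
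\[
(C_1+1)\,w'\lceil E/\gamma\rceil\le\varepsilon w'E
\]
ordinary cells.

\emph{Size and initial values.} The number of ordinary cells is at most $(1+2\varepsilon)w'E\le(1+5\varepsilon)(w+\ell)E$. The number of protected cells is at most
\[
LE+O(E\ell+\ell^6)+(w+LE)\ell^{a_0}+2^\gamma E^2\le wE/\ell^2+LE^3 .
\]
The description above defines consistent ideal values at all integer ticks, with $s_t=h_t=0$ for $t\le0$. The values at tick $0$ do not depend on the input, and we use them as the initial values. This proves (i) and (ii).

\emph{Faults.} One passage of one code block through one segment involves at most $(C_1+D_2)\ell$ pairs with ordinary cells. By (R3), it meets more than $\alpha\ell/2$ faults with probability at most
\[
2^{(C_1+D_2)\ell}\,p^{\alpha\ell/2}\le e^{-\ell},
\]
where the inequality is our choice of $p$. Take a union bound over the passages and protected pairs that involve ticks $1,\dots,T$. Except with the probability stated in (iii), no passage meets more than $\alpha\ell/2$ faults and no protected cell is faulty.

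On this event the register, the clock and the cycles are always correct. We claim that, at every tick up to $T$, the last layer of the processor is correct and every code block leaving a segment has at most $\alpha\ell$ incorrect positions. This holds at ticks $t\le0$ by (R1). Suppose that it holds before a given tick. A code block leaving a segment then entered with at most $\alpha\ell$ incorrect positions. By \eqref{eq:segment}, it leaves with at most $\alpha\ell/2+\alpha\ell/2$. The code blocks read by the processor also had at most $\alpha\ell$ incorrect positions. Each of its fault-free correction stages halves this number, so none remain after $\lceil\log_2\ell\rceil$ stages. All later layers of the processor are then correct by (R2). This proves the claim, and with it (iii).
\end{proof}

\subsubsection{Lemma for Proposition~\ref{prop:circuit}}

The following is a standard expander argument \citep{sipser1996}. We prove it in the form used above.

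\begin{lemma}
\label{lem:code}
Let $d\ge2$, $\alpha=2^{-32}d^{-2}$, and let $\ell$ be a multiple of $d$. There are $25$ partitions of $\{1,\dots,\ell\}$ into checks of size $d$ with the following property. If $|B|\le\alpha\ell$, then at most $|B|/2$ positions $i$ have $13$ or more of their checks meeting $B\setminus\{i\}$.
\end{lemma}

\begin{proof}
Choose the partitions independently and uniformly. Checks in different partitions count as different. Fix a set $S$ of size $1\le k\le2\alpha\ell$. In each partition, reveal the checks of the elements of $S$ one at a time. Call a step a repeat if its check already contains an earlier element of $S$. Each of the $25k$ steps is a repeat with conditional probability at most $kd/(\ell-k)\le2kd/\ell$. The probability that some $S$ has at least $2|S|$ repeats is therefore at most
\[
\sum_{1\le k\le2\alpha\ell}\Big(\frac{e\ell}k\Big)^k2^{25k}\Big(\frac{2kd}\ell\Big)^{2k}
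=\sum_{1\le k\le2\alpha\ell}\Big(\frac{2^{27}ed^2k}\ell\Big)^k
\le\sum_{k\ge1}\Big(\frac e{16}\Big)^k<1 .
\]
Fix partitions for which this does not happen. A check containing $j\ge2$ elements of $S$ accounts for $j-1\ge j/2$ repeats. So there are at most $4|S|$ pairs consisting of an element of $S$ and a check that it shares with another element of $S$.

Suppose that the conclusion fails for $B$. Then $B$ is nonempty. Choose a set $B'$ of $\lfloor|B|/2\rfloor+1$ offending positions, and let $S=B\cup B'$. We have $|S|\le2|B|\le2\alpha\ell$ and $|S|<3|B'|$. Counting pairs gives $13|B'|\le4|S|<12|B'|$, a contradiction.
\end{proof}

\subsection{Realization by Noisy Nodes}
\label{app:nodes}

We now prove Lemma~\ref{lem:nodes}. A \emph{population} is a set of nodes that all receive the same drive, and its \emph{value} is their average state. In both constructions below, each drive is $g$ times an average of signed population values, inputs and constants. The gain is thus at most $g$.

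\subsubsection{High Gain}

Take $\Lambda=1$ and $\iota=0$. Represent an ordinary cell by one node and a protected cell by a population of $\ell$ nodes. Start them at the ideal initial value. The drive is $g$ times the average of the values of the arguments. Put $\tau=1/26$. Call a cell with ideal value $v$ and actual value $y$ correct if $vy\ge1-\tau$.

Say that a node misfires if its noise exceeds $g/100$ in absolute value. Misfires are independent, with a probability $p_1$ that tends to zero as $g\to\infty$. An ordinary cell is faulty if its node misfires. A protected cell is faulty if more than $\tau\ell/4$ of its nodes misfire, which has probability at most $2^\ell p_1^{\tau\ell/4}$. Thus (R3) holds for large $g$, and (R1) holds by the initialization.

For (R2), consider a cell with $k\le25$ arguments, more than half of which are correct with ideal value $v$. The others lie in $[-1,1]$, so the drive $u$ satisfies
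\[
vu\ge\frac gk\Big(\frac{k+1}2(1-\tau)-\frac{k-1}2\Big)\ge\frac g{2k}\ge\frac g{50}.
\]
A node that does not misfire then has $vx\ge f(g/100)\ge1-\tau/2$ for large $g$. If the cell is not faulty, its value satisfies $vy\ge1-\tau/2-2(\tau/4)=1-\tau$. \qed

\subsubsection{Any Gain above the Critical Value}

Let $G(y)=F(gy)$. This function is odd, increasing, and strictly concave on $[0,1]$, with $G'(0)=g/g_c>1$ and $G(1)<1$. It therefore has a unique fixed point $y_*\in(0,1)$. Moreover $G(y)>y$ on $(0,y_*)$, and the iterates of $G$ converge to $y_*$ from every point of $(0,1]$.

Put $\tau=1/50$ and $y_0=\tau y_*$. Choose $D\ge1$ so that the $D$-fold iterate satisfies
\[
G^{D}(y_0)\ge(1-\tau/2)y_*,\qquad G^{D}(1)\le(1+\tau/2)y_* .
\]
Since $G$ is Lipschitz, we can choose $0<\rho\le G(y_0)-y_0$ so small that errors of at most $\rho$ in each of $D$ iterations change the result by at most $\tau y_*/2$.

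Say that a population with drive $gy$ \emph{deviates} at a given time if its new value differs from $G(y)$ by more than $\rho$. For a population of $m$ nodes, Hoeffding's inequality bounds the probability of this event, given the past, by $2e^{-m\rho^2/2}$. Different populations are conditionally independent at each time.

Consider a chain of $D$ populations, each driven by $g$ times the value of the preceding one. Suppose that a value $y$ travels down the chain without deviations and emerges as $y'$. By monotonicity and oddness of $G$, for $v=\pm1$,
\begin{equation}
|y'|\le(1+\tau)y_*\quad\text{for all }y\in[-1,1],\qquad vy'\ge(1-\tau)y_*\quad\text{if }vy\ge y_0 .
\label{eq:chain}
\end{equation}
The first bound prevents an incorrect argument from outweighing a correct one.

Represent a cell by one such chain for each argument, followed by an output population. The output is driven by $g$ times the average of the ends of these chains. Set $\Lambda=D+1$. Call a cell with ideal value $v$ correct at tick $t$ if its output value $y$ at time $\Lambda t$ satisfies $vy\ge y_0$. For tick $t$, the chains read their arguments at time $\Lambda(t-1)$.

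We take $\iota=1$, so the inputs for tick $t$ are the $\bm s[n]$ with $\Lambda(t-2)<n\le\Lambda(t-1)$. An argument that is an input line first passes through a private delay chain of at most $\Lambda$ populations, which delivers it at time $\Lambda(t-1)$. Since $G(y_0)-\rho\ge y_0$, an input $v$ arrives with $vy\ge y_0$ if there is no deviation. Start the output populations at their ideal initial values and all other populations at $-1$. This gives (R1), and it makes the input at tick $1$ silent.

A cell consists of at most $51\Lambda$ populations. Each of them takes part in a given tick at exactly one time. Call the cell faulty at that tick if any of them deviates at that time. Choose $r_1$ with $102\Lambda e^{-r_1\rho^2/2}\le\min(p,1/e)$. Use populations of $r_1$ nodes in ordinary cells and $r_1\ell$ nodes in protected cells, and put $r=51\Lambda r_1$.

A protected pair is then faulty with probability at most $e^{-\ell}$. Distinct (cell, tick) pairs involve distinct (population, time) pairs. For $k$ ordinary pairs, take a union bound over the choice of one deviating population in each, and condition in order of time. This bounds the probability that all are faulty by $p^k$, which proves (R3).

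Finally, consider a cell that is not faulty and has $k\le25$ arguments, more than half of them correct with ideal value $v$. By \eqref{eq:chain}, the average $\bar y$ of the ends of its chains satisfies
\[
v\bar y\ge\frac{y_*}k\Big(\frac{k+1}2(1-\tau)-\frac{k-1}2(1+\tau)\Big)=\frac{y_*}k(1-k\tau)\ge y_0 .
\]
Its output thus satisfies $vy\ge G(y_0)-\rho\ge y_0$. This proves (R2) and completes the proof of Lemma~\ref{lem:nodes}. \qed

\subsection{Proof of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Write $m=NL$. In each case we bound the size of the class and apply Theorem~\ref{thm:main}, capping $H$ at the total number of input bits.

For (i), $|\cS_K|\le(em/K)^K$. For the deterministic network we use BCH syndromes. Let $\nu=\lceil\log_2(m+1)\rceil\le\log_2(2m)$, and let $\beta$ be a primitive element of $\F_{2^\nu}$. Distribute the minimal polynomials of $\beta,\beta^3,\dots,\beta^{2K-1}$ among $E$ products with at most $\lceil K/E\rceil$ factors each. Multiply the products by powers of $X$ to obtain moduli $P_t$ of degree $w=\nu\lceil K/E\rceil$. The size bound follows from \eqref{eq:size}.

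Order the circuit's input lines by time. Each $S_t$ used by the decoder in \eqref{eq:residue} is then a known power of $X$ times one polynomial $S$ of degree less than $m$, whose coefficients are the input bits. The readings determine $S(\beta^i)$ for odd $i<2K$. Since $S(\beta^{2i})=S(\beta^i)^2$, they determine it for all $1\le i\le2K$. These values determine any $S$ with at most $K$ nonzero coefficients, and BCH decoding finds it in polynomial time \citep[Chapter 9]{macwilliams1977}. Obtaining the readings takes $O(E)$ simulated steps, where an evaluation of $f$ or a Gaussian sample counts as one operation.

For (ii), the quantizer compares each entry with $q-1$ fixed thresholds $\vartheta$. Fix the support of the coefficient vector $\bm a$. The sets $\{(i,\vartheta):(\bm\Psi\bm a)_i\ge\vartheta\}$ are the nonnegativity sets of an affine family of functions of dimension at most $K$. They have VC dimension at most $K$ \citep{wenocur1981}. By Sauer's lemma there are at most $(eqm/K)^K$ of them. There are at most $(em/K)^K$ supports.

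For (iii), a matrix of rank $R'\le R$ is determined by any $R'$ rows and $R'$ columns whose intersection is nonsingular. There are at most $2^{N+L}$ choices of rows and columns, and at most $q^{R(N+L)}$ choices of their entries.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Fix a small $\varepsilon'>0$. By the Shannon--McMillan theorem \citep{cover2006}, the blocks of length $N$ whose probabilities lie between $2^{-N(\bar H+\varepsilon')}$ and $2^{-N(\bar H-\varepsilon')}$ have total probability tending to one. They form a class $\cS$ of size at most $2^{N(\bar H+\varepsilon')}$.

Apply Theorem~\ref{thm:stream} with a large fixed $J$ and
\[
N=\Big\lceil\frac{(1-\varepsilon)M}{J\bar H}\Big\rceil,\qquad T=\big\lceil\exp(M^{1/(2c)})\big\rceil,\qquad\eta=1/M .
\]
The number of nodes is at most $(J+2)\kappa N(\bar H+\varepsilon')+O(\sqrt M)$. This is at most $M$ for large $M$, provided that $1/J$, $\varepsilon'$ and $\kappa-1$ are small enough. By stationarity, the at most $J+1$ relevant blocks all lie in $\cS$ with probability tending to one. The recovered inputs include the last $JN$.

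For the converse, take $N=\lceil(1+\varepsilon)M/\bar H\rceil$. With at most $2^M$ states, the probability that the last $N$ inputs lie in $\cS$ and are recovered is at most $2^M2^{-N(\bar H-\varepsilon')}$. For small $\varepsilon'$ this tends to zero, as does the probability that they lie outside $\cS$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Arlazarov et~al.(1970)]{arlazarov1970}
V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Faradzev. On economical construction of the transitive closure of a directed graph. \emph{Soviet Mathematics Doklady}, 11, 1970.

\bibitem[Burstein et~al.(2026)]{burstein2026}
W.~Burstein, A.~Iosevich, and B.~Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568, 2026.

\bibitem[Cantor and Kaltofen(1991)]{cantor1991}
D.~G. Cantor and E.~Kaltofen. On fast multiplication of polynomials over arbitrary algebras. \emph{Acta Informatica}, 28, 1991.

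\bibitem[Charles et~al.(2014)]{charles2014}
A.~S. Charles, H.~L. Yap, and C.~J. Rozell. Short-term memory capacity in networks via the restricted isometry property. \emph{Neural Computation}, 26, 2014.

\bibitem[Charles et~al.(2016)]{charles2016}
A.~S. Charles, D.~Yin, and C.~J. Rozell. Distributed sequence memory of multidimensional inputs in recurrent networks. arXiv:1605.08346, 2016.

\bibitem[Chaudhuri and Fiete(2019)]{chaudhuri2019}
R.~Chaudhuri and I.~Fiete. Bipartite expander Hopfield networks as self-decoding high-capacity error correcting codes. In \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem[Chilappagari and Vasi\'c(2007)]{chilappagari2007}
S.~K. Chilappagari and B.~Vasi\'c. Fault tolerant memories based on expander graphs. In \emph{IEEE Information Theory Workshop}, 2007.

\bibitem[Cover and Thomas(2006)]{cover2006}
T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

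\bibitem[Csisz\'ar(1982)]{csiszar1982}
I.~Csisz\'ar. Linear codes for sources and source networks: Error exponents, universal coding. \emph{IEEE Transactions on Information Theory}, 28, 1982.

\bibitem[Dambre et~al.(2012)]{dambre2012}
J.~Dambre, D.~Verstraeten, B.~Schrauwen, and S.~Massar. Information processing capacity of dynamical systems. \emph{Scientific Reports}, 2:514, 2012.

\bibitem[Dobrushin(1970)]{dobrushin1970}
R.~L. Dobrushin. Prescribing a system of random variables by conditional distributions. \emph{Theory of Probability and Its Applications}, 15, 1970.

\bibitem[Feldman et~al.(2018)]{feldman2018}
V.~Feldman, I.~Mironov, K.~Talwar, and A.~Thakurta. Privacy amplification by iteration. In \emph{IEEE Symposium on Foundations of Computer Science}, 2018.

\bibitem[G\'acs(1986)]{gacs1986}
P.~G\'acs. Reliable computation with cellular automata. \emph{Journal of Computer and System Sciences}, 32, 1986.

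\bibitem[Gallager(1963)]{gallager1963}
R.~G. Gallager. \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem[Ganguli et~al.(2008)]{ganguli2008}
S.~Ganguli, D.~Huh, and H.~Sompolinsky. Memory traces in dynamical systems. \emph{Proceedings of the National Academy of Sciences}, 105:18970--18975, 2008.

\bibitem[Ganguli and Sompolinsky(2010)]{ganguli2010}
S.~Ganguli and H.~Sompolinsky. Short-term memory in neuronal networks through dynamical compressed sensing. In \emph{Advances in Neural Information Processing Systems}, 2010.

\bibitem[von zur Gathen and Gerhard(2013)]{gathen2013}
J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.

\bibitem[Gonon et~al.(2020)]{gonon2020}
L.~Gonon, L.~Grigoryeva, and J.-P. Ortega. Memory and forecasting capacities of nonlinear recurrent networks. arXiv:2004.11234, 2020.

\bibitem[Hadjicostis and Verghese(2005)]{hadjicostis2005}
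C.~N. Hadjicostis and G.~C. Verghese. Coding approaches to fault tolerance in linear dynamic systems. \emph{IEEE Transactions on Information Theory}, 51, 2005.

\bibitem[Jaeger(2002)]{jaeger2002}
H.~Jaeger. Short term memory in echo state networks. GMD Report 152, 2002.

\bibitem[Kumar et~al.(2026)]{kumar2026}
A.~Kumar, A.~Khina, F.~Mallmann-Trenn, and E.~Natale. Beyond fixed points: Superpolynomial capacity of asymmetric Hopfield networks. arXiv:2605.24611, 2026.

\bibitem[Kuznetsov(1973)]{kuznetsov1973}
A.~V. Kuznetsov. Information storage in a memory assembled from unreliable components. \emph{Problems of Information Transmission}, 9, 1973.

\bibitem[Maass et~al.(2002)]{maass2002}
W.~Maass, T.~Natschl\"ager, and H.~Markram. Real-time computing without stable states: A new framework for neural computation based on perturbations. \emph{Neural Computation}, 14, 2002.

\bibitem[MacWilliams and Sloane(1977)]{macwilliams1977}
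F.~J. MacWilliams and N.~J.~A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem[von Neumann(1956)]{vonneumann1956}
J.~von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In \emph{Automata Studies}. Princeton University Press, 1956.

\bibitem[Rabin(1981)]{rabin1981}
M.~O. Rabin. Fingerprinting by random polynomials. Technical Report TR-15-81, Harvard University, 1981.

\bibitem[Sipser and Spielman(1996)]{sipser1996}
M.~Sipser and D.~A. Spielman. Expander codes. \emph{IEEE Transactions on Information Theory}, 42, 1996.

\bibitem[Spielman(1996)]{spielman1996}
D.~A. Spielman. Highly fault-tolerant parallel computation. In \emph{IEEE Symposium on Foundations of Computer Science}, 1996.

\bibitem[Taylor(1968)]{taylor1968}
M.~G. Taylor. Reliable information storage in memories designed from unreliable components. \emph{Bell System Technical Journal}, 47, 1968.

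\bibitem[Toyoizumi(2012)]{toyoizumi2012}
T.~Toyoizumi. Nearly extensive sequential memory lifetime achieved by coupled nonlinear neurons. \emph{Neural Computation}, 24, 2012.

\bibitem[Wallace et~al.(2013)]{wallace2013}
E.~Wallace, H.~R. Maei, and P.~E. Latham. Randomly connected networks have short temporal memory. \emph{Neural Computation}, 25, 2013.

\bibitem[Wenocur and Dudley(1981)]{wenocur1981}
R.~S. Wenocur and R.~M. Dudley. Some special Vapnik--Chervonenkis classes. \emph{Discrete Mathematics}, 33, 1981.

\bibitem[White et~al.(2004)]{white2004}
O.~L. White, D.~D. Lee, and H.~Sompolinsky. Short-term memory in orthogonal neural networks. \emph{Physical Review Letters}, 92:148102, 2004.

\end{thebibliography}

\end{document}
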